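\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Macroscopic Signals Determine the Microscopic Structure of Monolayer and Multilayer Kuramoto Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a network of Kuramoto oscillators can be recovered exactly from passively recorded macroscopic signals. For every connected undirected weighted network of at least three nodes, and for almost all natural frequencies and initial phases, one weighted sum of the node signals, known on any time interval, determines the number of nodes and all links, frequencies and phases, up to relabeling and explicit sign symmetries. The gains in the sum are unknown, and all but one of them may vanish. For almost every realization of the adaptive multiplex model with homophily and homeostasis, the layer signals recorded before adaptation determine all directed weights, and hence the later formation of clusters. The proofs rest on the singularities of the oscillator equations in complex time. For undirected networks we also show that one more sample than there are unknowns suffices, and that recovery is H\"older stable under measurement errors.
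\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about brain networks comes from electrodes that add up the activity of many cells. The rhythm of each unit and the strength of each link belong to the \textit{microscopic} scale, whereas the record is \textit{macroscopic}. How much of the former survives in the latter is a basic question for the interpretation of such data, and networks of Kuramoto oscillators \cite{kuramoto} are a standard setting in which to ask it.

Maksimenko \textit{et al.} \cite{source} studied this question for an adaptive multiplex network. They found numerically that the wavelet spectra of the layer signals reflect the formation of clusters, and that the similarity of two spectra follows the similarity of the microscopic frequency distributions. Later methods estimate population parameters from responses to forcing \cite{yt}, or a coupling constant and a frequency width from the order parameter \cite{kato}. A recent filter estimates one global coupling constant when all frequencies and initial phases are known, and leaves uncertain frequencies and general topologies for future work \cite{kim}.

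Methods that resolve individual links use records of individual nodes, with external perturbations \cite{timme,lp} or without them \cite{panaggio}. Partial records have been used to estimate network size \cite{haehne}, links \cite{tyloo,yan} and hidden trajectories \cite{bs}. They can also fail to separate different Kuramoto networks \cite{gill}. Delay embedding \cite{takens} recovers a generic system only up to a change of coordinates, while algebraic identifiability tests \cite{hong} treat one model of fixed size at a time. We know of no earlier uniqueness theorem for Kuramoto networks of arbitrary size observed through one passive signal.

Here we prove such a theorem, at any coupling strength. We treat first undirected networks of arbitrary topology, and then the directed multiplex model of Ref.~\cite{source}. In both cases the signals determine the whole microscopic system, and therefore every statistic of it.

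\section{Model networks of Kuramoto oscillators}

A network of $n$ oscillators and its macroscopic signal are given by
\begin{align}
\dot\phi_i&=\omega_i+\sum_{j\ne i}K_{ij}\sin(\phi_j-\phi_i),\label{model}\\
X(t)&=\sum_i g_i\sin\phi_i(t),\label{signal}
\end{align}
with real weights $K_{ij}$ and real gains $g_i$. The choice $g_i=1$ is that of Ref.~\cite{source}. A node with $g_i=0$ is hidden. The network is undirected if $K$ is symmetric.

The signal is unchanged by relabeling the nodes and by the substitutions
\begin{equation}\label{sym}
\begin{aligned}
\phi_i'&=\sigma\phi_i+\pi k_i,&\omega_i'&=\sigma\omega_i,\\
K_{ij}'&=(-1)^{k_i+k_j}K_{ij},&g_i'&=\sigma(-1)^{k_i}g_i,
\end{aligned}
\end{equation}
where $\sigma=\pm1$ and $k_i\in\ZZ$. We call two sets of data $(K,\omega,g,\phi(0))$ \textit{equivalent} if they are related in this way. For nonnegative weights and gains and positive frequencies, only relabeling remains.

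\begin{theorem}\label{t1}
Let $n\ge3$, let $K$ be any symmetric matrix with a connected graph, and let $g\ne0$. For almost every $(\omega,\phi(0))$ the following holds. If an undirected network with at most $n$ nodes, with any weights, frequencies, gains and initial phases, produces the signal $X$ on an open time interval, then its data are equivalent to $(K,\omega,g,\phi(0))$.
\end{theorem}

Thus the true network is the unique smallest undirected network that explains the record. Larger ones always exist, since an isolated hidden node can be added. Exceptional initial phases must be allowed, because a phase-locked trajectory gives a pure tone, which a single oscillator reproduces. The result also depends on nonlinearity: a scalar output of an autonomous linear system of order $n$ is fixed by $2n$ numbers, whereas $K$ has $n(n-1)/2$ entries.

The multiplex model of Ref.~\cite{source}, which builds on Refs.~\cite{assenza,makarov}, has $M$ layers of $N$ nodes:
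\begin{equation}\label{multi}
\begin{split}
\dot\phi_i^l=\omega_i&+\lambda_1\sum_{j\ne i}w_{ij}^l\sin(\phi_j^l-\phi_i^l)\\
&+\lambda_2\sum_{k\ne l}\sin(\phi_i^k-\phi_i^l).
\end{split}
\end{equation}
The frequencies and coupling strengths are positive, and $\lambda_2$ is omitted if $M=1$. The directed weights are nonnegative and obey the homeostatic condition $\sum_{j\ne i}w_{ij}^l=1$. They are constant up to a time $t^A$, after which
\begin{equation}\label{adapt}
\begin{aligned}
\dot w_{ij}^l&=p_{ij}^l-w_{ij}^l\sum_{k\ne i}p_{ik}^l,\\
p_{ij}^l(t)&=\frac1T\Big|\int_{t-T}^te^{\ii(\phi_i^l-\phi_j^l)}dt'\Big|,
\end{aligned}
\end{equation}
with $T\le t^A$. The signals are $X_l=\sum_i\sin\phi_i^l$. The \textit{free parameters} are $\omega,\lambda_1,\lambda_2$ and $N-2$ initial weights in each row.

\begin{theorem}\label{t2}
Let $N\ge3$ and $M\ge1$. For almost all free parameters and initial phases the following holds. If a model of the same form, with $M$ layers of at most $N$ nodes, produces $X_1,\dots,X_M$ on an open subinterval of $[0,t^A]$, then it has the same $N$, $\omega$, $\lambda_1$, $\lambda_2$, initial weights and initial phases, up to one relabeling common to all layers.
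\end{theorem}

Equations (\ref{multi}) and (\ref{adapt}) form a locally Lipschitz delay system. Given $T$ and $t^A$, the record therefore determines all later phases and weights. In particular, it determines the members of every cluster and the microscopic similarity index of Ref.~\cite{source}.

\section{Signals in complex time}

With $z_i=e^{\ii\phi_i}$, Eq.~(\ref{model}) becomes
\begin{equation}\label{z}
\frac{\dot z_i}{z_i}=f_i(z)=\ii\omega_i+\frac12\sum_jK_{ij}\Big(\frac{z_j}{z_i}-\frac{z_i}{z_j}\Big).
\end{equation}
The time derivative is a derivation $D$ of the ring $R=\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$, which contains the signals. A nonzero $P\in R$ is a \textit{Darboux polynomial} if $DP=cP$ for some cofactor $c\in R$. Monomials, by which we mean constant multiples of $z^m$ with $m\in\ZZ^n$, always qualify.

We describe singularities as in weak Painlev\'e analysis \cite{rdg,goriely}. Let $\kappa\supset\CC$ be an algebraically closed field. The field $\mathcal P$ of formal Puiseux series in $\tau$ over $\kappa$ is then algebraically closed. We write $O(\tau^q)$ and $o(\tau^q)$ for series of order $\ge q$ and $>q$. Derivations of $\kappa$ act on coefficients and commute with $d/d\tau$. A solution of Eq.~(\ref{z}) in $\mathcal P$ has the form
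\[
z_i=\zeta_i\tau^{a_i}(1+o(1)),\qquad \zeta_i\ne0,\quad a_i\in\QQ .
\]
We call it \textit{principal} if there are $\CC$-linear derivations $\partial_1,\dots,\partial_{n-1}$ of $\kappa$ with
\begin{equation}\label{Delta}
\Delta=\det\Big(\frac{\dot z}{z},\frac{\partial_1z}{z},\dots,\frac{\partial_{n-1}z}{z}\Big)\ne0,
\end{equation}
where the quotients are componentwise. This says that the solution has a full set of free constants. Each column solves the variational equation $\dot\eta=J\eta$, with $J_{ij}=z_j\,\partial f_i/\partial z_j$. The first column is $a/\tau+o(\tau^{-1})$, and the others are $\partial_k\zeta/\zeta+o(1)$.

The proofs use three properties of a network.
\begin{itemize}
\item[(H)] No invariant hypersurfaces: every Darboux polynomial is a monomial.
\item[(O)] Observability \cite{hk}: the signals and their derivatives under $D$ generate a field of transcendence degree $n$ over $\CC$. Equivalently, their differentials have rank $n$ somewhere.
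\item[(V)] Visible singularities: a principal solution whose signals all lie in $\kappa[[\tau]]$ has $a=0$.
\end{itemize}

\begin{lemma}\label{dense}
Under (H), the functions $z_i(t)$ are algebraically independent over $\CC$ for almost all initial phases.
\end{lemma}

\pf If $P/Q$ is a first integral in lowest terms, then $P$ and $Q$ are Darboux polynomials, so $P/Q$ is a monomial. If $Dz^m=0$ with $m\ne0$, then $1+z^m$ violates (H). Hence the constants of $D$ in $\CC(z)$ are just $\CC$. The Wronskian of any finite set of distinct $z^m$ is therefore a nonzero element of $R$. A polynomial relation along a trajectory makes one of these countably many Wronskians vanish at $z(0)$, which happens on a null set. \done

\begin{lemma}\label{rigid}
Let a network satisfy (H) and (O), and let its functions $z_i(t)$ be algebraically independent. Suppose that a second network, with $n'\le n$ nodes, produces the same signals on an interval. Then $n'=n$. If the second network satisfies (V), then
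\begin{equation}\label{affine}
\phi'(t)=B\phi(t)+\psi,\quad B\in GL_n(\QQ),\quad\psi\in\mathbb R^n,
\end{equation}
and this affine map identifies the two vector fields and their signals on all of $\mathbb R^n$.
\end{lemma}

\pf The analytic functions $z_i(t),z_j'(t)$ generate a differential field $L$. By (O), its subfield $\CC(z')$ has transcendence degree at least $n$. Hence $n'=n$, both $z$ and $z'$ are algebraic over the field generated by the signals and their derivatives, and both are transcendence bases of $L$.

Let $P\in R$ be irreducible, and let $\kappa$ be the algebraic closure of the fraction field of $R/(P)$. The Taylor map
\[
F\longmapsto\sum_{k\ge0}(D^kF\bmod P)\,\frac{\tau^k}{k!}
\]
is a differential homomorphism $R\to\kappa[[\tau]]$. Elements prime to $P$ have images of order zero. By (H), $P$ does not divide $DP$, so its image has order one. The map thus embeds $\CC(z)$ in $\mathcal P$ and induces the $P$-adic valuation. Every extension of this valuation to $L$ comes from an extension of the embedding. Such an extension respects the time derivative, because $L/\CC(z)$ is algebraic.

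Fix one, and let $\partial_1,\dots,\partial_{n-1}$ be a basis of the $\CC$-linear derivations of $\kappa$. At $\tau=0$ the vectors $\partial_kz$ span the tangent space of $P=0$, and $\dot z$ is transverse to it. So $z$ is principal. Since $\det(\partial z'/\partial z)\ne0$ in $L$, the chain rule shows that $z'$ is a principal solution of the second network. Its signals belong to $R$, and hence to $\kappa[[\tau]]$. By (V), every $z_j'$ has order zero.

No fractional power occurs in $z'$. Indeed, if $q$ were the least such exponent, then $\dot z'$ would contain $\tau^{q-1}$, while the right-hand side of its equation has no fractional exponent below $q$. Hence $L$ is mapped into $\kappa((\tau))$, and the valuation is unramified.

This holds for every $P$ and every extension. So the integral closure $\tilde R$ of $R$ in $L$ is unramified in codimension one, and the $z_j'$ are units of $\tilde R$. We now use two classical facts \cite{sga}. A finite cover of a smooth variety by a normal variety is \'etale if it is unramified in codimension one. Every connected finite \'etale cover of $(\CC^*)^n$ is dominated by a cover $z_i=u_i^q$. Thus $\tilde R\subset\CC[u_1^{\pm1},\dots,u_n^{\pm1}]$, whose units are monomials. This gives Eq.~(\ref{affine}), with $B$ invertible because the $z_j'$ are independent.

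The equalities of vector fields and signals along the trajectory are polynomial relations among the independent functions $e^{\ii\phi_i(t)/q}$. They therefore hold identically. \done

Property (V) is required of the competing network, whose parameters we do not control. The next lemma deals with all symmetric weights at once.

\begin{lemma}\label{sing}
Write $K=S+W$ with $S$ symmetric. Suppose that a principal solution has $a\ne0$, and that $|a_k-a_l|<1$ whenever $W_{kl}\ne0$. Then there is a pair with $S_{ij}\ne0$ such that
\[
a_i=\tfrac12,\qquad a_j=-\tfrac12,\qquad\zeta_i=S_{ij}\zeta_j,
\]
and all other exponents vanish. The coefficients $\zeta_k$, $k\ne i$, are algebraically independent over $\CC$.
\end{lemma}

\pf Put $U=\frac12\sum_{k<l}S_{kl}(z_k/z_l+z_l/z_k)$. The terms of $f$ and $J$ that contain $W$ are $o(\tau^{-1})$, so
\begin{align*}
z_k\,\partial U/\partial z_k&=-a_k/\tau+o(\tau^{-1}),\\
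\operatorname{tr}J&=-2U+o(\tau^{-1}).
\end{align*}
The first relation gives $\dot U=-|a|^2\tau^{-2}+o(\tau^{-2})$, where $|a|^2=\sum a_k^2$. Hence $U=|a|^2/\tau+o(\tau^{-1})$. By Liouville's formula $\dot\Delta/\Delta=\operatorname{tr}J$, the order of $\Delta$ is $-2|a|^2$. The columns in Eq.~(\ref{Delta}) show that this order is at least $-1$. Therefore
\begin{equation}\label{half}
|a|^2\le\tfrac12 .
\end{equation}
Some $f_k$ has order $-1$, so some pair with $S_{ij}\ne0$ has $a_i-a_j\ge1$. Together with Eq.~(\ref{half}), this forces the stated exponents. The coefficient of $\tau^{-1}$ in the equation for $z_i$ gives $\zeta_i=S_{ij}\zeta_j$. Finally, $\Delta$ has order exactly $-1$, so the $n-1$ vectors $\partial_k\zeta/\zeta$ are linearly independent. Thus $\CC(\zeta)$ has transcendence degree $n-1$. \done

\section{Monolayer networks}

We verify (V), (O) and (H) for undirected networks, and then prove Theorem~\ref{t1}. The following observation prevents contributions arriving along different paths from canceling.

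\begin{lemma}\label{nc}
Let $Q$ be a set of nodes. Let $F_l$, $l\in Q$, be Laurent polynomials, not all zero, such that $F_l$ involves no $z_k$ with $k\in Q\setminus\{l\}$. If $u$ is $1$ or a variable with index outside $Q$, then $\sum_{l\in Q}(z_l/u+u/z_l)F_l\ne0$.
\end{lemma}

\pf A nonzero $l$th summand contains two different powers of $z_l$, and the other summands do not involve $z_l$. \done

\subsection{Visibility of singularities}

\begin{lemma}\label{V1}
An undirected network satisfies (V) if each connected component contains a node with nonzero gain.
\end{lemma}

\pf Suppose that $a\ne0$, and apply Lemma~\ref{sing} with $W=0$. The coefficient of $\tau^{-1/2}$ in $2\ii X$ is $g_j\zeta_j-g_i/(K_{ij}\zeta_j)$. As $\zeta_j$ is transcendental, we are done unless $g_i=g_j=0$.

In that case, let $\tilde z$ be the solution obtained by the substitution $\tau^q\mapsto e^{2\pi\ii q}\tau^q$, which fixes $\kappa[[\tau]]$. For $k\ne i,j$ in the component of $\{i,j\}$, let $d_k$ be the distance to this pair, and put $\delta_k=\log(z_k/\tilde z_k)=o(1)$. If $d_k=1$, Eq.~(\ref{z}) gives $\delta_k=F_k\tau^{1/2}+o(\tau^{1/2})$ with
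\[
F_k=2(K_{kj}\zeta_j/\zeta_k-K_{ki}\zeta_k/\zeta_i)\ne0 .
\]
If $d_k\ge2$, it gives
\[
\dot\delta_k=\sum_lK_{kl}\,[C_{kl}+o(1)]\,(\delta_l-\delta_k),
\]
where $C_{kl}=\frac12(\zeta_l/\zeta_k+\zeta_k/\zeta_l)$. Induction on $d$ shows that $\delta_k=O(\tau^{d-1/2})$ whenever $d_k\ge d$. For $d_k\ge2$, the coefficient $F_k$ of $\tau^{d_k-1/2}$ then obeys
\[
(d_k-\tfrac12)F_k=\sum_{l:\,d_l=d_k-1}K_{kl}C_{kl}F_l .
\]
So $F_k$ is a Laurent polynomial in $\zeta_k$ and the independent variables of nodes closer to the pair. By Lemma~\ref{nc} and induction, it is nonzero.

The other components contain no fractional powers, by the argument in Lemma~\ref{rigid}. Let $d$ be the least distance of a node with nonzero gain. The coefficient of $\tau^{d-1/2}$ in $2\ii[X(z)-X(\tilde z)]$ is
\[
\sum_{k:\,d_k=d}g_k(\zeta_k+1/\zeta_k)F_k,
\]
which is nonzero by Lemma~\ref{nc}. Hence $X\notin\kappa[[\tau]]$. \done

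\subsection{Observability}

Rescaling time turns $(\omega/\epsilon,K)$ into $(\omega,\epsilon K)$. Because (O) and (H) are algebraic conditions, weak-coupling limits can establish them for almost every $\omega$ at any fixed $K$.

\begin{lemma}\label{O1}
If $K$ is symmetric and connected and $g\ne0$, then (O) holds for almost every $\omega$.
\end{lemma}

\pf The minors in the rank condition are polynomials in $\omega$, so it is enough to find one $\omega$ for which (O) holds. Suppose there is none, and fix rationally independent $\omega_i$. For each $\epsilon>0$, the trajectory of $(\omega,\epsilon K)$ starting at $\phi=0$ then has a nonzero variation $\eta(t)$ with $\sum g_i\eta_i\cos\phi_i\equiv0$.

Let $d_i$ now be the distance to the set of nodes with nonzero gain. Put $\xi_i=\epsilon^{d_i}\eta_i$ and normalize so that $|\xi(0)|=1$. Then
\[
\dot\xi_i=\sum_jK_{ij}\cos(\phi_j-\phi_i)\,(\epsilon^{1+d_i-d_j}\xi_j-\epsilon\xi_i).
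\]
Along a subsequence $\epsilon\to0$ we obtain a nonzero solution of
\begin{gather}
\dot\xi_i=\frac12\sum_{j:\,d_j=d_i+1}K_{ij}\Big(\frac{z_j}{z_i}+\frac{z_i}{z_j}\Big)\xi_j,\label{xi}\\
\sum_ig_i(z_i+1/z_i)\,\xi_i=0,\label{xiout}
\end{gather}
where the $z_i=e^{\ii\omega_it}$ are algebraically independent.

By descending induction on $d_i$, each $\xi_i$ is a Laurent polynomial in $z_i$ and the variables of more distant nodes. No secular term arises, since every monomial on the right of Eq.~(\ref{xi}) has degree $\pm1$ in $z_i$. If $\xi_j\not\equiv0$ and $d_j>0$, Lemma~\ref{nc} gives $\xi_i\not\equiv0$ for a neighbor with $d_i=d_j-1$. Repeating this step, we reach a node with nonzero gain. Then Eq.~(\ref{xiout}) contradicts Lemma~\ref{nc}. \done

\subsection{Absence of invariant hypersurfaces}

We first treat a planar Lotka--Volterra system by the classical device of evaluating a cofactor at equilibria; see Refs.~\cite{goriely,mo} for the general theory.

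\begin{lemma}\label{lv}
Consider $\dot x=x(A_1-2x-y)$, $\dot y=y(A_2-x-2y)$, with $A_1/A_2$ transcendental. If a polynomial $F$, divisible by neither $x$ nor $y$, satisfies $\dot F=(c_0-c_1x-c_2y)F$, then $F$ is constant.
\end{lemma}

\pf The lowest terms of $F(x,0)$ and $F(0,y)$ show that $c_0$ is an integer multiple of both $A_1$ and $A_2$. So $c_0=0$.

The top homogeneous part of $F$ is a Darboux polynomial of the quadratic part of the system, whose invariant lines through the origin are $x=0$, $y=0$ and $x=y$. It is therefore a multiple of $x^{k_1}y^{k_2}(x-y)^{k_3}$, and
\[
c_1=2k_1+k_2+2k_3,\qquad c_2=k_1+2k_2+2k_3 .
\]
In particular, $c_1+c_2\ge3\deg F$.

At the equilibrium $x_*=(2A_1-A_2)/3$, $y_*=(2A_2-A_1)/3$, the eigenvalues are $-(x_*+y_*)\pm\rho$, with $\rho^2=x_*^2-x_*y_*+y_*^2$. Let $s\le\deg F$ be the order of vanishing of $F$ there. The lowest Taylor term of $F$ is an eigenvector of the linearized derivation, with the value of the cofactor as its eigenvalue. Hence
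\[
(s-c_1)x_*+(s-c_2)y_*=k\rho
\]
for an integer $k$. The ratio $x_*/y_*$ is transcendental, and $x^2-xy+y^2$ is not a square. So $k=0$ and $c_1=c_2=s$. This gives $3\deg F\le2\deg F$. \done

Next we find the cofactors for arbitrary $K$. We use Newton polytopes, which have also served to count Kuramoto equilibria \cite{cdm}. Call the vectors $\alpha=e_j-e_i$, $i\ne j$, \textit{roots}. Equation~(\ref{z}) gives
\begin{align*}
Dz^m&=z^m\Big[\ii\omega\cdot m+\sum_\alpha\ell_\alpha(m)z^\alpha\Big],\\
\ell_\alpha(m)&=\tfrac12(K_{ij}m_i-K_{ji}m_j).
\end{align*}
For symmetric weights, $\ell_\alpha(m)=-\frac12K_\alpha\,\alpha\cdot m$, where $K_\alpha=K_{ij}$.

Let $DP=cP$, and let $\Pi$ be the set of exponents of $P$. Newton polytopes add under multiplication, so the exponents of $c$ lie in the convex hull of the roots. The only lattice points there are $0$ and the roots. Thus $c=c_0+\sum c_\alpha z^\alpha$. Moreover,
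\begin{equation}\label{cof}
c_\alpha=\ell_\alpha(m)
\end{equation}
for every vertex $m$ of the convex hull of $\Pi$ that maximizes $\alpha\cdot m$. To see this, perturb $\alpha$ to a linear functional that is maximized only by $m$ on $\Pi$, and only by $\alpha$ among $0$ and the roots. Then compare the coefficients of $z^{m+\alpha}$.

By Chevalley's theorem, the parameters that admit a Darboux polynomial with exponent set $\Pi$ form a constructible set. If its real points have positive measure, it contains the complement of an algebraic hypersurface. There are countably many $\Pi$. To prove (H) almost everywhere, it is therefore enough to exclude this possibility for each $\Pi$ with at least two elements.

\begin{lemma}\label{H1}
If $K$ is symmetric and connected and $n\ge3$, then (H) holds for almost every $\omega$.
\end{lemma}

\pf Suppose that $\Pi$ occurs for all $\omega$ off a hypersurface. Choose such an $\omega$ with algebraically independent entries. For all small $\epsilon>0$, the system $(\omega,\epsilon K)$ has a Darboux polynomial $P_\epsilon$ with exponent set $\Pi$. By Eq.~(\ref{cof}), its cofactor is
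\[
c_0(\epsilon)-\frac\epsilon2\sum_\alpha K_\alpha n_\alpha z^\alpha,\qquad n_\alpha=\max_{m\in\Pi}\alpha\cdot m .
\]
Normalizing the coefficient vector of $P_\epsilon$ shows that $c_0(\epsilon)$ is bounded. Fix a sequence $\epsilon\to0$ along which $c_0(\epsilon)\to c_*$.

Let $\alpha$ be a root of an edge. An adjacent edge exists and has a root $\beta$ with $\alpha\cdot\beta=1$. The vector $h=(\alpha+\beta)/3$ has product $1$ with $\alpha$ and $\beta$, and at most $2/3$ with every other root. Substitute $z_i\to\epsilon^{-h_i}z_i$, normalize $P_\epsilon$ again, and take a nonzero limit along a subsequence. With $x=K_\alpha z^\alpha/2$ and $y=K_\beta z^\beta/2$, the limit is a Darboux polynomial of
\[
D_*z^m=z^m[\ii\omega\cdot m-(\alpha\cdot m)x-(\beta\cdot m)y],
\]
with cofactor $c_*-n_\alpha x-n_\beta y$.

Each nonzero part of it supported on a coset of $\ZZ\alpha+\ZZ\beta$ satisfies the same equation. Write one such part as $z^mF(x,y)$, with $F$ a polynomial divisible by neither $x$ nor $y$. Lemma~\ref{lv} applies with $A_1=\ii\omega\cdot\alpha$ and $A_2=\ii\omega\cdot\beta$, so $F$ is constant. Hence
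\[
m\in\Pi,\qquad\ii\omega\cdot m=c_*,\qquad\alpha\cdot m=n_\alpha .
\]
The middle equation fixes $m$ independently of $\alpha$. Using both $\alpha$ and $-\alpha$, we find that the product with $\alpha$ is constant on $\Pi$ for every edge.

By connectivity, $P_\epsilon=z^mG(u)$ with $u=z_1\cdots z_n$. Since $Du=\ii(\sum\omega_i)u$, the Laurent polynomial $G$ divides $u\,dG/du$. It therefore has no zero in $\CC^*$, and $\Pi$ is a single point. \done

\subsection{Proof of Theorem \ref{t1}}

By Lemmas~\ref{dense}, \ref{O1} and \ref{H1}, Lemma~\ref{rigid} applies for almost every $(\omega,\phi(0))$. Every competitor thus has exactly $n$ nodes. Each of its components contains a nonzero gain, since otherwise that component could be deleted. By Lemma~\ref{V1} it satisfies (V), and Eq.~(\ref{affine}) holds.

Choosing one root for each edge, write the vector field as $\omega-\sum K_\alpha\,\alpha\sin(\alpha\cdot\phi)$. Comparison of Fourier modes gives a bijection $\alpha\leftrightarrow\alpha'$ between the edges of the two networks. With suitable orientations,
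\[
B^T\alpha'=\alpha,\quad\alpha'\cdot\psi\in\pi\ZZ,\quad K_\alpha B\alpha=\pm K'_{\alpha'}\alpha' .
\]
Since $\alpha'\cdot B\alpha=\alpha\cdot\alpha=2$, it follows that $B\alpha=\alpha'$ and $B^TB\alpha=\alpha$.

The $\alpha'$ span a space of dimension $n-1$, so the competitor is connected. Both sets of edge roots then generate the lattice $A_{n-1}$ of integer vectors with zero sum, and $B$ restricts to an isometry of this lattice onto itself. Every such isometry has the form $\sigma\Sigma$, with $\sigma=\pm1$ and $\Sigma$ a permutation matrix \cite{cs}. Also $\alpha'\cdot B\one=0$ for all edges, where $\one=(1,\dots,1)^T$. Hence $B=\sigma\Sigma+\mu\one\one^T$ for some $\mu$.

Equality of the signals requires some row $j$ of $B$ to be $\pm e_i$, with $\psi_j\in\pi\ZZ$. This row has $n-1\ge2$ entries equal to $\mu$, so $\mu=0$. Connectivity gives $\psi\in\pi\ZZ^n$. Comparing vector fields and signals now yields Eq.~(\ref{sym}). \done

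\section{Multilayer networks}

For $t\le t^A$, Eq.~(\ref{multi}) has the form (\ref{model}) with $n=MN$ and $K=S+W$. The symmetric matrix $S$ holds the inter-layer links, and $W$ holds the directed intra-layer weights $\lambda_1w_{ij}^l$. New arguments are needed because $K$ is not symmetric and the layers share their frequencies. We call a model \textit{generic} if its free parameters are algebraically independent over $\QQ$.

\begin{lemma}\label{O2}
For almost all data, (O) holds, and every competitor in Theorem~\ref{t2} is generic and has $N$ nodes per layer.
\end{lemma}

\pf Use as coordinates $\omega$, $\lambda_2$, $\phi(0)$ and $W$, which ranges over the intra-layer matrices with equal row sums. Linearize at $W=0$, $\lambda_2=0$, with rationally independent $\omega_i$, so that $\phi_i^l=\omega_it+\phi_i^l(0)$. Then $\delta X_l=\sum_i\cos\phi_i^l\,\delta\phi_i^l$, where
\begin{align*}
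\delta\dot\phi_i^l&=\delta\Omega_i^l+\sum_j\delta W_{ij}^l\sin(\phi_j^l-\phi_i^l),\\
\delta\Omega_i^l&=\delta\omega_i+\delta\lambda_2\sum_k\sin[\phi_i^k(0)-\phi_i^l(0)] .
\end{align*}
Suppose that all $\delta X_l$ vanish. The tone $2\omega_i-\omega_j$ in $\delta X_l$ has amplitude $\delta W_{ij}^l/[2(\omega_i-\omega_j)]$, so $\delta W=0$. The remaining terms give $\delta\phi(0)=0$ and $\delta\Omega_i^l=0$. Summing over $l$ gives $\delta\omega_i=0$, and then $\delta\lambda_2=0$ for suitable phases.

The derivatives of the signals at $t=0$ are Laurent polynomials over $\QQ(\ii)$ in the free parameters and the $z_i^l(0)$. Let $r$ be the number of these variables. We have shown that the Jacobian has generic rank $r$. For almost all data the $r$ variables take algebraically independent values. The rank is then $r$, which implies (O), and the signal derivatives generate a field of transcendence degree $r$ over $\QQ$.

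By analyticity, a competitor has the same derivatives at $t=0$. It has at most $r$ variables, and fewer if its layers are smaller. So it has exactly $r$, and their values are algebraically independent. \done

From now on a single index denotes a node together with its layer.

\begin{lemma}\label{H2}
Property (H) holds for almost all free parameters.
\end{lemma}

\pf Suppose that an exponent set $\Pi$ occurs for all parameters off a hypersurface. Let such parameters tend to $\lambda_1=1$, $\lambda_2=0$, uniform weights $1/(N-1)$, and an $\omega$ for which one such layer satisfies (H). This $\omega$ exists by Lemma~\ref{H1}. By Eq.~(\ref{cof}), a subsequence of the normalized polynomials and their cofactors converges. The limit $P\ne0$ obeys
\[
\sum_l(D_l-c_l)P=c_*P,\qquad c_l=-\frac{\sum_\alpha n_\alpha z^\alpha}{2(N-1)} .
\]
Here $D_l$ is the derivation of layer $l$, the last sum runs over the roots within that layer, and $n_\alpha=\max_{m\in\Pi}\alpha\cdot m$.

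Expand $P$ in monomials of the other layers. The equation shows that the span of the coefficients is invariant under $D_l-c_l$. This finite-dimensional space contains an eigenvector, which is a Darboux polynomial of layer $l$ and hence a monomial $z^m$. Thus $\alpha\cdot m=n_\alpha$ for all roots within the layer, and $n_\alpha+n_{-\alpha}=0$. So $m_j-m_i$ is constant on $\Pi$ whenever $i,j$ share a layer.

Return to parameters off the hypersurface with $K_{ij}\ne K_{ji}$, which exist because $N\ge3$. Equation~(\ref{cof}) now applies to every vertex of the convex hull of $\Pi$, so $K_{ij}m_i-K_{ji}m_j$ is also constant on the vertices. Hence every $m_i$ is constant, and $\Pi$ is a single point. \done

\begin{lemma}\label{V2}
Every generic model with $N\ge3$ satisfies (V).
\end{lemma}

\pf Suppose that a principal solution has $a\ne0$ and that all $X_l$ lie in $\kappa[[\tau]]$. Let $\gamma$ be the largest value of $|a_i-a_j|$ within a layer. If $\gamma<1$, Lemma~\ref{sing} gives a singular pair on an inter-layer link. The signal of either of its two layers has exactly one term of negative order, a contradiction. Assume therefore that $\gamma\ge1$.

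\textit{Step 1: separating the signal.} Write $2\ii X_l=Z_l^+-Z_l^-$, where $Z_l^\pm$ is the sum of $z_i^{\pm1}$ over layer $l$. Since $J\one=0$, the vector $\one$ solves the variational equation. It is thus a $\kappa$-linear combination of the columns in Eq.~(\ref{Delta}). Only the first column has negative order, so it does not occur. Hence some derivation of $\kappa$ sends every $z_i$ to itself. Applying it to $X_l$ shows that $Z_l^++Z_l^-\in\kappa[[\tau]]$. So both $Z_l^\pm$ are $O(1)$.

\textit{Step 2: the leading intra-layer terms.} For $i,j$ in one layer, put
\[
s_{ij}=\begin{cases}
\zeta_j/(2\zeta_i),&a_i-a_j=\gamma,\\
-\zeta_i/(2\zeta_j),&a_i-a_j=-\gamma,\\
0,&\text{otherwise.}
\end{cases}
\]
The intra-layer part of $f_i$ is $b_i\tau^{-\gamma}+o(\tau^{-\gamma})$, where $b_i=\sum_jW_{ij}s_{ij}$. Let $Q$ be the set of nodes $i$ with some $s_{ij}\ne0$, and let $q=|Q|>0$.

For $i\in Q$, the $N-1$ numbers $s_{ij}$, $j\ne i$, are not all equal. Otherwise all the other nodes of the layer would share one exponent and one leading coefficient. The leading terms of $Z_l^\pm$ could not cancel, and Step 1 would force all exponents in that layer to vanish. This contradicts $i\in Q$.

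\textit{Step 3: varying the weights.} Let $Y_i$ be the inter-layer part of $f_i$. Equation~(\ref{z}) gives
\[
Y_i=(\rho_i-b_i)\tau^{-\gamma}+o(\tau^{-\gamma}),
\]
where $\rho_i=a_i$ if $\gamma=1$ and $\rho_i=0$ otherwise. Consider all derivations $\partial$ of $\kappa$ that annihilate $\lambda_1$ and $\lambda_2$. They need not vanish on $\CC$, but they annihilate the rational numbers $\rho_i$.

Because $S$ is symmetric, $\sum_iY_i=0$ and $\partial Y_i=\sum_jH_{ij}\,\partial z_j/z_j$, with a symmetric matrix $H$ independent of $\partial$. For two such derivations, $\sum_i\partial Y_i\,\partial'z_i/z_i$ is therefore symmetric in $\partial,\partial'$. The coefficients of $\tau^{-\gamma}$ give
\[
\sum_{i\in Q}\partial b_i=0,\qquad
\sum_{i\in Q}\frac{\partial b_i\,\partial'\zeta_i-\partial'b_i\,\partial\zeta_i}{\zeta_i}=0 .
\]
So the vectors $(x,y)=(\partial\zeta_i/\zeta_i,\partial b_i)_{i\in Q}$, together with $(\one,0)$, span a subspace $E\subset\kappa^{2q}$ on which the symplectic form $x\cdot y'-y\cdot x'$ vanishes. Hence $\dim E\le q$.

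Define a linear map $\Lambda:E\to\kappa^q$ by
\[
\Lambda(x,y)_i=y_i-\sum_j\operatorname{sgn}(a_i-a_j)W_{ij}s_{ij}(x_j-x_i).
\]
It annihilates $(\one,0)$ and sends the vector of $\partial$ to $(\sum_js_{ij}\,\partial W_{ij})_{i\in Q}$. By genericity, the values $\partial W_{ij}$ can be prescribed freely, subject only to $\sum_j\partial W_{ij}=0$ in each row. Step 2 then shows that $\Lambda$ is onto. Thus $\dim E\ge q+1$, a contradiction. \done

\noindent\textit{Proof of Theorem~\ref{t2}.} By Lemmas~\ref{dense} and \ref{O2}--\ref{V2}, Lemma~\ref{rigid} applies to almost all data and to every competitor. Compare the Fourier modes of each $X_l$ in Eq.~(\ref{affine}). Modulo $2\pi$, each phase of the competitor equals $\phi_i$ or $\pi-\phi_i$ for a node $i$ of the same layer. The second choice changes the sign of the natural frequency and is excluded by positivity. The $N$ frequencies are distinct, so the relabeling is the same in all layers. Equality of the vector fields gives equality of $S$ and $W$. Finally, $\lambda_1$ is the common row sum of $W$, and $w=W/\lambda_1$. \done

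\section{Sampled and noisy data}

Recordings consist of finitely many inexact values. We pass to this setting with the dimension count used by Sontag \cite{sontag} for analytic models. An undirected network of $n$ nodes has $r=n(n+5)/2$ unknowns $\theta=(K,\omega,g,\phi(0))$. Smaller networks are included by adding isolated hidden nodes.

\begin{corollary}
Let $\theta_*$ satisfy the conclusion of Theorem~\ref{t1}, and let $I$ be an open interval. For almost every $(t_0,\dots,t_r)\in I^{r+1}$, the values $X(t_k)$ determine $\theta_*$ up to equivalence.

For such times and any compact set $\Theta\ni\theta_*$, there are $C,\nu>0$ with the following property. If the samples have errors of size at most $\varepsilon$, then every least-squares fit over $\Theta$ lies within $C\varepsilon^\nu$ of data equivalent to $\theta_*$.
\end{corollary}

\pf The function $G(\theta,t)=X_\theta(t)-X_{\theta_*}(t)$ is analytic. If $\theta$ is not equivalent to $\theta_*$, then by Theorem~\ref{t1} each zero of $G(\theta,\cdot)$ has finite multiplicity. If all $t_k$ are zeros, there are thus integers $q_k\ge0$ with
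\[
\partial_t^{q_k}G(\theta,t_k)=0\ne\partial_t^{q_k+1}G(\theta,t_k),\quad k=0,\dots,r .
\]
By the implicit function theorem, these conditions define countably many manifolds of dimension $r$. Their projections to $I^{r+1}$ are null, which proves the first claim.

For the remaining times, the zero set $\mathcal Z$ of $\mathcal E(\theta)=\sum_kG(\theta,t_k)^2$ is the equivalence class of $\theta_*$. The \L ojasiewicz inequality \cite{bm} for this analytic function gives $\operatorname{dist}(\theta,\mathcal Z)\le C'\mathcal E(\theta)^{\nu/2}$ on $\Theta$. By the triangle inequality, a least-squares fit has $\mathcal E\le4(r+1)\varepsilon^2$. \done

The number of samples is optimal to within one. With fewer than $r$ fixed sampling times, the constant rank theorem gives a level set of positive dimension through almost every $\theta$, whereas equivalence classes are discrete.

\section{Conclusion}

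Summing the signals of Kuramoto oscillators typically loses no information about the network, apart from labels and signs. One passive record fixes a connected undirected network, including its hidden nodes and the gains of the electrode. In the adaptive multiplex model, the layer signals fix every directed weight and the subsequent history of the clusters. The link between macroscopic and microscopic descriptions observed numerically in Ref.~\cite{source} is thereby strengthened to exact uniqueness.

The results have limits. They assume sinusoidal coupling and dynamics without noise. Theorem~\ref{t2} uses the signals themselves, recorded before adaptation, and makes no claim about stationary wavelet spectra. We give no efficient reconstruction algorithm and no estimate of $C$ or $\nu$, and the conditioning may be very poor for large networks, short records or nearly locked states. Quantitative bounds on it are the next step toward applications to EEG data.

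\begin{thebibliography}{99}
\bibitem{kuramoto} Y. Kuramoto, \textit{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{source} V. A. Maksimenko \textit{et al.}, arXiv:1704.02490 (2017).
\bibitem{yt} Y. Y. Yamaguchi and Y. Terada, \textit{Phys. Rev. E} {\bf 109}, 024217 (2024).
\bibitem{kato} Y. Kato, S. Kashiwamura, E. Watanabe, M. Okada, and H. Kori, arXiv:2501.07977 (2025).
\bibitem{kim} G. Y. Kim, H. Sul, J. W. Choi, and S.-W. Son, arXiv:2607.28046 (2026).
\bibitem{timme} M. Timme, \textit{Phys. Rev. Lett.} {\bf 98}, 224101 (2007).
\bibitem{lp} Z. Levnaji\'c and A. Pikovsky, \textit{Phys. Rev. Lett.} {\bf 107}, 034101 (2011).
\bibitem{panaggio} M. J. Panaggio, M.-V. Ciocanel, L. Lazarus, C. M. Topaz, and B. Xu, arXiv:1905.01408 (2019).
\bibitem{haehne} H. Haehne, J. Casadiego, J. Peinke, and M. Timme, \textit{Phys. Rev. Lett.} {\bf 122}, 158301 (2019).
\bibitem{tyloo} M. Tyloo, R. Delabays, and P. Jacquod, \textit{Chaos} {\bf 31}, 103117 (2021).
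\bibitem{yan} Z. Yan \textit{et al.}, \textit{New J. Phys.} {\bf 25}, 083011 (2023).
\bibitem{bs} T. Berry and T. Sauer, arXiv:2404.13088 (2024).
\bibitem{gill} J. Gill and J. S. Li, arXiv:2509.13505 (2025).
\bibitem{takens} F. Takens, \textit{Lect. Notes Math.} {\bf 898}, 366 (1981).
\bibitem{hong} H. Hong, A. Ovchinnikov, G. Pogudin, and C. Yap, arXiv:1801.08112 (2018).
\bibitem{assenza} S. Assenza, R. Guti\'errez, J. G\'omez-Garde\~nes, V. Latora, and S. Boccaletti, \textit{Sci. Rep.} {\bf 1}, 99 (2011).
\bibitem{makarov} V. V. Makarov \textit{et al.}, \textit{Chaos Solitons Fractals} {\bf 84}, 23 (2016).
\bibitem{rdg} A. Ramani, B. Dorizzi, and B. Grammaticos, \textit{Phys. Rev. Lett.} {\bf 49}, 1539 (1982).
\bibitem{goriely} A. Goriely, \textit{Integrability and Nonintegrability of Dynamical Systems} (World Scientific, 2001).
\bibitem{hk} R. Hermann and A. J. Krener, \textit{IEEE Trans. Autom. Control} {\bf 22}, 728 (1977).
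\bibitem{sga} A. Grothendieck, \textit{Rev\^etements \'etales et groupe fondamental} (Springer, 1971), Exp.~X, Thm.~3.1 (Zariski--Nagata purity) and Exp.~XII, Thm.~5.1 (Riemann existence).
\bibitem{mo} J. Moulin Ollagnier, \textit{Qual. Theory Dyn. Syst.} {\bf 2}, 307 (2001).
\bibitem{cdm} T. Chen, R. Davis, and D. Mehta, \textit{SIAM J. Appl. Algebra Geom.} {\bf 2}, 489 (2018).
\bibitem{cs} J. H. Conway and N. J. A. Sloane, \textit{Sphere Packings, Lattices and Groups} (Springer, 1999), Chap.~4.
\bibitem{sontag} E. D. Sontag, \textit{J. Nonlinear Sci.} {\bf 12}, 553 (2002).
\bibitem{bm} E. Bierstone and P. D. Milman, \textit{Publ. Math. IH\'ES} {\bf 67}, 5 (1988).
\end{thebibliography}

\end{document}
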